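# First-passage times of an active Ornstein–Uhlenbeck particle under resetting at arbitrary activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the first-passage problem of a thermal active Ornstein–Uhlenbeck particle between an absorbing and a reflecting wall at every Péclet number Pe, with or without stochastic resetting. The Laplace-transformed first-passage density is a limit of ratios of explicit determinants. We prove that the error after $N$ steps decays geometrically, at any rate larger than $\mathrm{Pe}/(1+\sqrt{1+\mathrm{Pe}})^2$. The solution also covers resetting to a fixed velocity. At strong activity, the mean first-passage time tends to $(\tau_p/2)\ln2$, where $\tau_p$ is the persistence time, and we compute the leading correction, which is of order $\mathrm{Pe}^{-1/6}$. Finally, we show that above a finite Péclet number resetting is beneficial from every starting point, and that the optimal resetting rate grows like $\sqrt{\mathrm{Pe}}$.

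## 1. Introduction

Restarting a random search can shorten it [1]. Slow Poissonian resetting lowers the mean first-passage time (MFPT) when the standard deviation of the first-passage time (FPT) exceeds its mean [2]. This criterion is hard to apply to a self-propelled searcher, because the boundary conditions couple position and propulsion.

Georgiou, Bressloff and Bertrand [3] recently studied this problem for an active Ornstein–Uhlenbeck particle (AOUP) with thermal noise on an interval. Building on Wang's weak-activity expansion [4], they computed the FPT statistics to order $\mathrm{Pe}^2$ and mapped out where activity and resetting help. Their expansion has no error bound, and it was compared with simulations up to $\mathrm{Pe}\approx1$. They left open the strongly active regime and the analytical treatment of other reset protocols.

Related work does not cover these questions. For active Brownian particles in a channel, there is a low-activity expansion and a high-activity approximation that freezes the orientation [5]. Escape rates of AOUPs have been obtained in rare-event limits [6,7]. Half-range expansions treat problems without translational noise [8–10]. For a velocity with finitely many states, passage problems of reflected processes are solved by scale matrices [11], which have recently been extended to general modulators for processes of Cramér–Lundberg type [12].

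In this paper, we remove the restriction to weak activity. We borrow the scale-matrix idea, together with the classical self-adjoint linearisation of quadratic eigenvalue problems [13]. For the thermal AOUP, the resulting infinite matrix turns out to be explicit and positive definite, and we prove that its finite sections converge geometrically at every Pe. We then derive the strong-activity asymptotics and their consequences for the phase diagrams. To our knowledge, both results are new. All results are analytical, and technical proofs are given in the appendices.

## 2. Governing equations and non-perturbative analysis

### 2.1. Model and backward equation

Let $D$ be the thermal diffusivity and $D_v$ the active noise strength. As in [3], we measure lengths in units of $\sqrt{2D\tau_p}$, velocities in units of $\sqrt{2D_v/\tau_p}$ and times in units of $2\tau_p$. The dynamics are then

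$$
dx=2\epsilon v\,dt+\sqrt2\,dB,\qquad dv=-2v\,dt+\sqrt2\,dB',\qquad \epsilon^2=\mathrm{Pe}=D_v/D>0, \tag{1}
$$

with independent Brownian motions $B,B'$. The particle starts at $x_0\in(0,L]$, is reflected at $L$ and is absorbed at $0$. Unless stated otherwise, $v_0$ has the stationary density $\rho_0(v)=e^{-v^2}/\sqrt\pi$. Write the free displacement as

$$
Y_t=I_t+\sqrt2B_t,\qquad I_t=2\epsilon\int_0^tv_u\,du .
$$

The FPT $\mathcal T$ is the first time at which $Y$ reaches $-x_0$ or lies a distance $L$ below its running maximum. We set $\hat F=\mathbb E e^{-s\mathcal T}$ and $\hat S_0=(1-\hat F)/s$.

We work in $L^2(\rho_0)$, with the orthonormal Hermite basis $e_m=H_m/\sqrt{2^mm!}$, and write $g_m=\langle e_m,g\rangle$. Let $V$ denote multiplication by $v$, and let $\Lambda=s-\partial_v^2+2v\partial_v$. Then

$$
\Lambda e_m=(s+2m)e_m,\qquad Ve_m=\sqrt{\tfrac m2}\,e_{m-1}+\sqrt{\tfrac{m+1}2}\,e_{m+1}.
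$$

We also define $Ke_m=(2m+1)e_m$. Let $\mathcal D$ be the class of functions with geometrically decaying coefficients. Let $\mathcal E\subset\mathcal D$ be the class with $|f_m|\le R^{m+1}/\sqrt{m!}$ for some $R$.

For $f\in\mathcal E$ and $\sigma\in\{0,1\}$, the function

$$
u(x,v)=\mathbb E_{x,v}\Big[e^{-s\mathcal T}f(v_{\mathcal T})+\sigma\int_0^{\mathcal T}e^{-st}dt\Big]
$$

solves the backward equation (Appendix A)

$$
u''+2\epsilon Vu'-\Lambda u=-\sigma,\qquad u(0)=f,\qquad u'(L)=0, \tag{2}
$$

where primes denote $\partial_x$. The choices $(f,\sigma)=(1,0)$ and $(0,1)$ give $\hat F$ and $\hat S_0$. In Appendix B, we prove that

$$
|u_m(L)|\le Cq^m\quad\text{for every }q\in(\omega,1),\qquad \omega=\frac{\epsilon}{1+\sqrt{1+\epsilon^2}}<1. \tag{3}
$$

Throughout Section 2, $s_0>0$ is arbitrary. Constants may depend on $\epsilon,L,s_0,q,R$, but not on $s\in(0,s_0]$, on the position or on the truncation order.

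### 2.2. Exact solution of the backward equation

We integrate (2) from the reflecting wall, with $y=L-x$. Let $Z(y)h$ be the solution of

$$
z_{yy}=2\epsilon Vz_y+\Lambda z,\qquad z(0)=h,\qquad z_y(0)=0 .
$$

The pair $(z_y,K^{1/2}z)$ obeys a first-order system. Its generator raises the polynomial degree by at most one, and has norm at most $c\sqrt{m+1}$ on polynomials of degree at most $m$. Applied to $(0,e_j)$, the $l$th term of the exponential series therefore has norm at most $(cy)^l\binom{j+l}{l}^{1/2}/\sqrt{l!}$. Since $\binom{j+l}{l}\le(1+\eta)^j(1+1/\eta)^l$ for every $\eta>0$, we obtain

$$
\|K^kZ(y)e_j\|\le C_{k,\eta}(1+\eta)^j,\qquad 0\le y\le L,\quad k\ge0, \tag{4}
$$

and likewise for the $y$-derivatives. Thus $Z(y)$ is defined on $\mathcal D$, and its matrix elements are entire in $s$. We also have

$$
Z(y)1=1+sG(y), \tag{5}
$$

where $G$ solves $G_{yy}=2\epsilon VG_y+\Lambda G+1$ with zero initial data. The same series shows that $G(y)\in\mathcal E$, with $R$ independent of $y$ and $s$.

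To compute $Z$, take $s>0$. For $\sigma=0$, the vector $\psi=(u',\Lambda^{1/2}u)$ satisfies $\psi'=\mathsf H\psi$, where

$$
\mathsf H=\begin{pmatrix}-2\epsilon V&\Lambda^{1/2}\\ \Lambda^{1/2}&0\end{pmatrix},\qquad
\mathsf H^{-1}=\begin{pmatrix}0&\Lambda^{-1/2}\\ \Lambda^{-1/2}&2\epsilon\Lambda^{-1/2}V\Lambda^{-1/2}\end{pmatrix}.
$$

Because $V\Lambda^{-1/2}$ is bounded, $\mathsf H^{-1}$ is compact and self-adjoint for every $\epsilon$. Hence $\mathsf H$ has a complete orthonormal set of eigenvectors.

An eigenvector with eigenvalue $-k$ has the form $(-k\phi,\Lambda^{1/2}\phi)$, with $(\Lambda+2\epsilon kV)\phi=k^2\phi$. This is a displaced harmonic oscillator. For real $t$, the complete spectrum is given by

$$
(\Lambda+2tV)\phi=(s+2n-t^2)\phi,\qquad \phi(v)=e^{-tv-t^2/2}e_n(v+t),\quad n\ge0. \tag{6}
$$

Setting $t=\epsilon k$ gives $k=\pm k_n$, with

$$
k_n=\sqrt{\frac{s+2n}{1+\epsilon^2}} .
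$$

Let $\phi_n^+$ be the function (6) at $t=\epsilon k_n$, and let $\phi_n^-(v)=\phi_n^+(-v)$. These have unit norm, and $\langle\phi_n^\pm,V\phi_n^\pm\rangle=\mp\epsilon k_n$. The eigenvectors $(\mp k_n\phi_n^\pm,\Lambda^{1/2}\phi_n^\pm)$ therefore have squared norm $2(s+2n)$. Expanding $\psi(L)=(0,\Lambda^{1/2}h)$ in this basis gives

$$
Z(y)h=\sum_{n\ge0}\sum_\pm\frac{e^{\pm k_ny}}{2(s+2n)}\,\langle\phi_n^\pm,\Lambda h\rangle\,\phi_n^\pm . \tag{7}
$$

The same expansion shows that the initial-value problem has a unique solution. For $\sigma=0$, we conclude that

$$
u(x)=Z(L-x)u(L),\qquad Z(L)u(L)=f. \tag{8}
$$

The Hermite coefficients of $\phi_n^+$ are the standard displacement-operator elements [14],

$$
c_{in}=\sqrt{\frac{i!}{n!}}\;\mu_n^{(n-i)/2}e^{-\mu_n/2}L_i^{(n-i)}(\mu_n),\qquad \mu_n=\theta\Big(n+\frac s2\Big),\qquad\theta=\frac{\mathrm{Pe}}{1+\mathrm{Pe}},
$$

where $L_i^{(a)}$ is a Laguerre polynomial. Consequently $\langle e_i,Z(y)e_j\rangle=(s+2j)A_{ij}(y)$, with the symmetric matrix

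$$
A_{ij}(y)=\sum_{n=0}^\infty\frac{c_{in}c_{jn}}{s+2n}\times
\begin{cases}\cosh k_ny,& i+j\text{ even},\\ \sinh k_ny,& i+j\text{ odd}.\end{cases} \tag{9}
$$

By Stirling's formula, the terms decay like $(\theta e^{1-\theta})^n$ up to subexponential factors, and $\theta e^{1-\theta}<1$.

Let $A^{(N)}$ be the section $0\le i,j\le N$, and let $a=A^{(N)}(L)^{-1}(1,0,\dots,0)^{\mathsf T}$. Define

$$
F_N(s|x)=\sum_{j=0}^NA_{0j}(L-x)\,a_j,\qquad F_N(s|x,v)=\sum_{i=0}^\infty\sum_{j=0}^Ne_i(v)A_{ij}(L-x)\,a_j . \tag{10}
$$

By Cramer's rule, $F_N(s|x)$ is a ratio of two determinants. The denominator is $\det A^{(N)}(L)$, and in the numerator the top row is evaluated at $L-x$.

**Theorem 1.** *For every $\mathrm{Pe}>0$, $L>0$ and $s>0$, the matrix $A^{(N)}(L)$ is positive definite. For every $q\in(\omega,1)$, there is a constant $C$ such that, for all $N$, $x\in[0,L]$ and $0<s\le s_0$,*

$$
|\hat F(s|x)-F_N(s|x)|\le Cs\,q^{2N},\qquad |\hat F(s|x,v)-F_N(s|x,v)|\le Cs\,e^{v^2/2}q^{N}. \tag{11}
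$$

*Moreover, $F_N(s|L)$ is non-decreasing in $N$.*

The rate $\omega^2$ is approximately $0.17$ at $\mathrm{Pe}=1$ and $0.54$ at $\mathrm{Pe}=10$.

### 2.3. Convergence of the determinant formula

We prove Theorem 1 by a Galerkin argument. On $\mathcal D$, define

$$
[g,h]_y=\langle\Lambda g,Z(y)h\rangle=\sum_{n,\pm}\frac{e^{\pm k_ny}}{2(s+2n)}\langle\phi_n^\pm,\Lambda g\rangle\langle\phi_n^\pm,\Lambda h\rangle .
$$

This form is symmetric. It is positive definite by completeness of the eigenvectors, and hence so is $A^{(N)}(L)$. Write $\|g\|_L^2=[g,g]_L$, and let $\Pi_N$ project onto the polynomials of degree at most $N$.

Let $h=\hat F(s|L,\cdot)$, so that $Z(L)h=1$ by (8). Let $h^N=\Lambda^{-1}\sum_ja_je_j$, so that $\Pi_NZ(L)h^N=1$. The difference $d=h-h^N$ is then orthogonal, with respect to $[\cdot,\cdot]_L$, to every polynomial of degree at most $N$. Furthermore,

$$
\hat F(s|x,\cdot)-F_N(s|x,\cdot)=Z(y)d .
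$$

Since $h=1-s\hat S_0(s|L,\cdot)$, Eq. (3) gives $|h_m|\le Csq^m$ for $m\ge1$. Combining this with (4), we find

$$
\|d\|_L\le\|h-\Pi_Nh\|_L\le Csq^N. \tag{12}
$$

Here and below, factors such as $N(1+\eta)^N$ are absorbed by using the freedom to choose $q\in(\omega,1)$.

Next, let $h^*$ be the value at $L$ of the solution of (2) with $\sigma=0$ and $f=Z(y)1$. Then $Z(L)h^*=Z(y)1$. By (5), linearity and (3), we again have $\|h^*-\Pi_Nh^*\|_L\le Csq^N$. Using $\Lambda1=s$, symmetry and orthogonality,

$$
s\langle1,Z(y)d\rangle=[d,1]_y=[d,h^*]_L=[d,h^*-\Pi_Nh^*]_L .
$$

The Cauchy–Schwarz inequality gives the first bound in (11). At $x=L$ we have $h^*=h$, so the error equals $\|d\|_L^2/s$. This cannot increase with $N$, because $h^N$ is the best approximation to $h$ among polynomials of degree at most $N$.

For the second bound, we use the inequality

$$
\|g\|_L^2\ge\frac{L}{1+\epsilon^2}\langle g,\Lambda^{3/2}g\rangle, \tag{13}
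$$

which is proved in Appendix C. With (12), it gives $|d_m|\le Csq^N$ for $1\le m\le N$. For $m>N$, we have $d_m=h_m$. Thus $\tilde d=d-d_0e_0$ satisfies $\|KZ(y)\tilde d\|\le Csq^N$, by (4).

To control $d_0$, note that $\langle1,Z(L)d\rangle=0$ and that $\langle1,Z(L)1\rangle\ge\langle1,Z(0)1\rangle=1$ by (9). Hence $|d_0|\le Csq^N$ as well. Finally, Cramér's inequality $|e_m(v)|\le Ce^{v^2/2}$ implies $|g(v)|\le Ce^{v^2/2}\|Kg\|$. Taking $g=Z(y)d$ completes the proof.

### 2.4. Renewal formula and velocity reset protocols

Suppose that, at rate $r$, the particle returns to $x_0$ and its velocity is redrawn from its initial law. The MFPT is then [1]

$$
T_r=\frac{1-\hat F(r)}{r\hat F(r)} . \tag{14}
$$

For the stationary protocol, we eliminate the index $0$ from (10). Let $b(y)=(A_{01}(y),\dots,A_{0N}(y))^{\mathsf T}$, let $\tilde A$ be the block $1\le i,j\le N$, and put

$$
D_N(y)=\sum_{n=0}^\infty\frac{\mu_n^ne^{-\mu_n}}{n!}\,\frac{\cosh k_ny-1}{s+2n}-b(y)^{\mathsf T}\tilde A(L)^{-1}b(L).
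$$

The series equals $A_{00}(y)-1/s$, so $F_N(s|x)=[1+sD_N(y)]/[1+sD_N(L)]$. All entries of $D_N$ are regular at $s=0$, and $\tilde A(L)$ remains positive definite there by (13). Evaluating at $s=r$, Theorem 1 gives

$$
\boxed{\,T_r(x_0)=\frac{D_N(L)-D_N(L-x_0)}{1+rD_N(L-x_0)}+O(q^{2N})\,} \tag{15}
$$

for every Pe and every $r\ge0$. Since $T_r$ increases with $x_0$, the monotonicity in Theorem 1 also gives the explicit bounds $T_r(x_0)\le T_r(L)\le D_N(L)$ for every $N$.

For resetting to a fixed velocity $v_0$, which was studied only numerically in [3], we insert $F_N(r|x_0,v_0)$ into (14). The error is $O(q^N)$, uniformly as $r\to0$. By averaging, the same holds for any reset law under which $e^{v^2/2}$ is integrable.

As a check, take $N=1$ and $s=0$. To the order required, the series in $D_1$ equals $y^2/2+\epsilon^2(\cosh\sqrt2y-1-y^2)/2$, while $A_{01}(y)=\epsilon(\sinh\sqrt2y-\sqrt2y)/2$ and $A_{11}(L)=\tfrac12\cosh\sqrt2L$. Equation (15) then gives the passive value $x_0(L-x_0/2)$ and the first correction

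$$
\mathrm{Pe}\left[\frac{1-2Lx_0-\cosh\sqrt2x_0+\sqrt2(L+x_0)\sinh\sqrt2L-\sqrt2L\sinh\sqrt2(L-x_0)}{2\cosh\sqrt2L}-x_0\Big(L-\frac{x_0}2\Big)\right],
$$

in agreement with [3].

## 3. First-passage statistics and phase transitions

We now fix $L$, use the stationary protocol and examine the dependence on activity. From here on, constants are independent of $\epsilon$.

### 3.1. Effect of activity without resetting

Let $T(x,v)=\mathbb E_{x,v}\mathcal T$ and $M(x)=\langle v,T(x,\cdot)\rangle$. Averaging (2) over $\rho_0$ at $s=0$ and integrating from $x$ to $L$ gives

$$
T_0'(x)=L-x+2\epsilon\,[M(L)-M(x)]. \tag{16}
$$

Raising $v_0$ raises every increment of $Y$, so $T(x,v)$ is non-decreasing in $v$ and $M\ge0$. Moreover, $M(0)=0$. We also have $M(L)>0$, because $T(L,v)\to0$ as $v\to-\infty$ and so is not constant. Therefore $T_0'(0)>L$, whereas the passive slope is $L$. The slowing down near the target, seen perturbatively in [3], thus occurs at every Pe and every persistence time.

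At strong activity, absorption follows almost as soon as the velocity turns negative. Let $\zeta=\inf\{t\ge0:v_t<0\}$. The stationary velocity has the law of $e^{-2t}B_{e^{4t}/2}$, so the arcsine law gives $\mathbb P(\zeta>t)=\pi^{-1}\arcsin e^{-2t}$. Hence

$$
\mathbb Ee^{-s\zeta}=F_\infty(s)=\frac12+\frac{\Gamma(\frac12+\frac s4)}{2\sqrt\pi\,\Gamma(1+\frac s4)},\qquad \mathbb E\zeta=\frac{\ln2}4 .
$$

**Theorem 2.** *Fix $x_0\in(0,L]$. As $\epsilon\to\infty$, $\mathcal T\to\zeta$ in probability, all moments converge, and*

$$
T_0(x_0)=\frac{\ln2}{4}+\kappa\Big(\frac L\epsilon\Big)^{1/3}+o(\epsilon^{-1/3}),\qquad \kappa=\frac{3^{2/3}\,\Gamma(1/3)^4}{32\,\pi^{3/2}}\approx0.601. \tag{17}
$$

The proof is in Appendix D. In physical units, (17) reads

$$
T_0\simeq\tau_p\Big[\tfrac12\ln2+1.07\,\big(L/\sqrt{D_v\tau_p}\big)^{1/3}\Big].
$$

Neither term depends on the starting point. The correction arises because the first negative excursions of the velocity are too small to carry the particle across the interval.

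### 3.2. Disappearance of the monotonicity transition

By (14), the slope of $T_r$ at $r=0$ is negative exactly when $\mathbb E\mathcal T^2>2T_0^2$ [2]. For a passive particle this requires $x_0/L<1-1/\sqrt5$, and weak activity shifts this boundary [3]. Strong activity removes it.

**Theorem 3.** *For every $L$, there is a finite $\mathrm{Pe}_c(L)$ such that, for $\mathrm{Pe}>\mathrm{Pe}_c(L)$, we have $dT_r/dr<0$ at $r=0$ for all $x_0\in(0,L]$.*

The proof must be uniform in $x_0$. We first show that, for large $\epsilon$,

$$
T_0(x_0)\le C\epsilon x_0,\qquad \mathbb P(\mathcal T>1)\ge c\min(\epsilon x_0,1). \tag{18}
$$

The first inequality follows from (16), since $M(L)\le C$ by Appendix A. For the second, restrict to the event that $v\ge1$ on $[0,1]$, which has a fixed positive probability. On this event, the particle stays above a reflected Brownian motion with drift $2\epsilon$. That process reaches $L$ before $0$ with probability at least $1-e^{-2\epsilon x_0}$. It then survives for unit time with probability at least $1/2$.

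By (18), there is an $\eta\in(0,1)$ such that

$$
\mathbb E\mathcal T^2\ge c\epsilon x_0>2C^2(\epsilon x_0)^2\ge2T_0^2\qquad\text{whenever }\epsilon x_0\le\eta .
$$

If instead $\epsilon x_0>\eta$, then $T_0\ge c\eta$. Let $p(t)$ be the survival probability for a start at $L$, which dominates that for any other start. The Cauchy–Schwarz inequality gives $T_0\le t+\sqrt{p(t)\,\mathbb E\mathcal T^2}$. For $t<c\eta$, it follows that

$$
\frac{\mathbb E\mathcal T^2}{T_0^2}\ge\frac{(1-t/c\eta)^2}{p(t)} .
$$

By Theorem 2, $p(t)\to\pi^{-1}\arcsin e^{-2t}=\frac12-\frac2\pi\sqrt t+O(t)$. For a sufficiently small fixed $t$, the right-hand side therefore exceeds $2$ at large $\epsilon$. This proves Theorem 3.

### 3.3. Optimal resetting rate

Fix $x_0$ and put $r=2\epsilon z/x_0$. As $\epsilon\to\infty$, $Y_{t/\epsilon}\to2v_0t$ locally uniformly. Hence $\epsilon\mathcal T\to x_0/(2|v_0|)$ if $v_0<0$, and $\epsilon\mathcal T\to\infty$ if $v_0>0$. Locally uniformly in $z>0$, we therefore have

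$$
\hat F(r)\to\Phi(z)=\frac1{\sqrt\pi}\int_0^\infty e^{-w^2-z/w}dw,\qquad \frac{\epsilon T_r}{x_0}\to\frac{1-\Phi(z)}{2z\Phi(z)} .
$$

Small and large values of $z$ cannot be optimal:

- For $z\le z_0$, we have $T_r\ge\hat S_0(r)\ge\hat S_0(2\epsilon z_0/x_0)$. Since $\Phi<1/2$, this gives $\epsilon T_r\ge x_0/(4z_0)$ at large $\epsilon$.
- Absorption by time $t$ requires the range of $Y$ to reach $x_0$. A fourth-moment bound shows that this has probability at most $C(\epsilon^4t^4+t^2)$. Thus $\hat F(r)\le Cz^{-2}$ for $z,\epsilon\ge1$, and $\epsilon T_r\ge cz$ for large $z$.

It follows that every optimal rate is of order $\sqrt{\mathrm{Pe}}$, and that

$$
\min_{r\ge0}T_r\sim\frac{x_0}{\sqrt{\mathrm{Pe}}}\,\min_{z>0}\frac{1-\Phi(z)}{2z\Phi(z)} . \tag{19}
$$

The optimised MFPT vanishes at strong activity, although the MFPT without resetting saturates.

### 3.4. Active versus passive search

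By (17), a sufficiently active particle without resetting beats the passive one exactly when $x_0(L-x_0/2)>\frac14\ln2$. The limiting crossover position is therefore

$$
x_c=L-\sqrt{L^2-\tfrac12\ln2}\, .
$$

In physical units, the region where strong activity helps is non-empty exactly when $\tau_p<L^2/(D\ln2)$.

If $x_0(L-x_0/2)\le\frac14\ln2$, the MFPT starts at or below its strong-activity limit and approaches that limit from above. It is therefore non-monotonic in Pe.

With resetting at a fixed rate $r$, Theorem 2 and (14) give the limiting boundary between the active and passive regions:

$$
x_0\Big(L-\frac{x_0}2\Big)=\frac{1-F_\infty(r)}{rF_\infty(r)} .
$$

The active particle with resetting is faster when the left-hand side is larger.

## 4. Conclusion & outlook

We have obtained the FPT law of a thermal AOUP on an interval at every Péclet number, with a proved geometric convergence rate, for both stationary and fixed-velocity resetting. Strong activity produces behaviour that a truncated weak-activity series does not capture. The MFPT saturates with a $\mathrm{Pe}^{-1/6}$ correction, and the monotonicity transition disappears at a finite Péclet number.

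Several questions remain. We have not evaluated the prefactor in (11) or the threshold $\mathrm{Pe}_c(L)$, and we have not proved that the crossover position is unique at intermediate activity. Resetting of the position alone and partially absorbing targets are also not treated here.

## Appendix A. Moment bounds and regularity

Call a trial a unit time interval that starts at a zero of $v$. Each trial starts at the first zero after the previous trial has ended. If $Y$ falls by $L$ during a trial, the particle is absorbed. By symmetry of $I$, this has probability at least $\frac12\mathbb P(\sqrt2B_1\le-L)$, whatever the value of $\epsilon$.

The gaps between trial starts are independent and identically distributed. Their law does not depend on $\epsilon$ and has all moments. The mean time to reach the first zero from $v$ is at most $\sqrt\pi|v|/2$, as follows from the function $g$ in Appendix D. Hence

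$$
\mathbb E_{x,v}\mathcal T\le C(1+|v|),\qquad \sup_{\epsilon,x_0}\mathbb E\mathcal T^k<\infty\quad\text{for all }k, \tag{A.1}
$$

with constants depending only on $L$ and $k$. For $\epsilon\ge1$, the same argument applies when $Y$ is replaced by $I$.

The Hermite generating function shows that $f\in\mathcal E$ and its derivatives grow at most exponentially. Since $(\partial_v^2-2v\partial_v)\cosh cv$ is bounded above, Dynkin's formula and (A.1) give $|u(x,v)|\le Ce^{c|v|}$, uniformly for $0\le s\le s_0$.

By the strong Markov property and elliptic regularity, $u$ is smooth up to both walls and solves (2). On squares of side $(1+|v|)^{-1}$, the rescaled equation has bounded coefficients. The Schauder estimates [15] then show that every derivative of $u$ also grows at most exponentially in $v$. Thus $x\mapsto K^ku(x)$ is smooth in $L^2(\rho_0)$ for each $k$, with bounds uniform in $s$.

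## Appendix B. Decay of the Hermite coefficients

We prove (3) using exponential weights, in the manner of Agmon [16]. Fix $\omega<p<q<1$ and put $\beta=(p^{-1}-p)/2$. The condition $p>\omega$ is equivalent to $\epsilon\beta<1$.

Let $\Omega$ be a positive diagonal operator of polynomial growth whose consecutive entries have ratios in $[1,1/p]$. Split $\Omega V\Omega^{-1}=V_s+V_a$ into its symmetric and antisymmetric parts. Both are tridiagonal, and inspection of their entries gives

$$
\|V_aw\|\le\beta\|K^{1/2}w\|,\qquad |\langle V_sw,w\rangle|\le C\|K^{1/4}w\|^2 .
$$

Suppose that $z''+2\epsilon Vz'-\Lambda z=g$, and that $\chi$ is a smooth real function with $\chi z=0$ at both walls. Put $w=\Omega z$. Testing the equation for $w$ against $\chi^2w$ gives

$$
\int_0^L\!\Big[\|(\chi w)'\|^2+\langle\chi w,\Lambda\chi w\rangle-2\epsilon\langle V_a(\chi w)',\chi w\rangle\Big]dx
=\int_0^L\!\Big[\chi'^2\|w\|^2-2\epsilon\chi\chi'\langle V_sw,w\rangle-\chi^2\langle\Omega g,w\rangle\Big]dx .
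$$

The $V_a$ term is at most $\epsilon\beta(\|(\chi w)'\|^2+\|K^{1/2}\chi w\|^2)$ in modulus, and $\Lambda\ge K-1$. Since $\epsilon\beta<1$, we obtain

$$
\int\chi^2\big(\|w'\|^2+\|K^{1/2}w\|^2\big)\le C\int\big(\|K^{1/4}w\|^2+\|\Omega g\|^2\big). \tag{B.1}
$$

Let $\Omega_1e_m=q^{-\min(m,J)}e_m$ and $\Omega_0e_m=\sqrt{m+m_1}\,\Omega_1e_m$, with $m_1$ large enough that the ratio condition holds. We apply (B.1) twice:

- to $z=u-f$, with $g=\Lambda f-\sigma$, weight $\Omega_0$ and $\chi=\cos(\pi x/2L)$;
- to $z=u'$, with $g=0$, weight $\Omega_1$ and $\chi=\sin(\pi x/2L)$.

Write $U=\Omega_1(u-f)$. Because $f\in\mathcal E$, the source terms are bounded independently of $J$. The differential equation also gives

$$
\|KU\|\le\|U''\|+C\|K^{1/2}U'\|+\|U\|+C .
$$

Adding the two estimates and using $\cos^2+\sin^2=1$, we find

$$
\mathcal I:=\int\big(\|K^{1/2}U'\|^2+\|KU\|^2\big)\le C+C\int\big(\|K^{1/4}U'\|^2+\|K^{3/4}U\|^2\big).
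$$

The quantity $\mathcal I$ is finite by Appendix A. On the right, the modes $m>m_0$ contribute at most $Cm_0^{-1/2}\mathcal I$, which is below $\mathcal I/2$ for a suitable $m_0$ independent of $J$. The remaining modes are bounded independently of $J$, again by Appendix A. Hence $\mathcal I\le C$.

Since $U(0)=0$, we have $\|U(L)\|^2\le L\mathcal I\le C$. Letting $J\to\infty$ proves (3).

## Appendix C. Lower bound on the quadratic form

Let $p_n^\pm=\langle\phi_n^\pm,\Lambda g\rangle^2/[2(s+2n)]$. The vector $\psi=(0,\Lambda^{1/2}g)$ satisfies $\langle\psi,\mathsf H\psi\rangle=0$, so $\sum k_np_n^+=\sum k_np_n^-$. Using $e^{k_nL}\ge2k_nL$, we get

$$
\|g\|_L^2\ge L\sum_nk_n(p_n^++p_n^-)=L\langle\xi,|\mathsf H|^{-1}\xi\rangle,\qquad \xi=(\Lambda g,0).
$$

The upper-left block of $(\mathsf H-it)^{-1}$ is $it(Q-2i\epsilon tV)^{-1}$, where $Q=\Lambda+t^2$. From $|\mathsf H|^{-1}=\frac2\pi\int_0^\infty(\mathsf H^2+t^2)^{-1}dt$, the upper-left block of $|\mathsf H|^{-1}$ is therefore

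$$
\frac2\pi\int_0^\infty Q^{-1/2}(1+X^2)^{-1}Q^{-1/2}\,dt,\qquad X=2\epsilon t\,Q^{-1/2}VQ^{-1/2}.
$$

Equation (6) implies $\pm2tV\le Q$, so $\|X\|\le\epsilon$. The block is thus at least $\Lambda^{-1/2}/(1+\epsilon^2)$, which proves (13).

## Appendix D. Strong-activity asymptotics

Put $\delta=\epsilon^{-1/3}$. For $0<x\le\ell$, let $\mathcal T^\circ(x,\ell)$ be the first time at which $I$ drops below $-x$, or more than $\ell$ below its running maximum. This is the FPT without thermal noise.

**Removing the thermal noise.** Conditionally on the past, the increment of $I$ over a time step $\delta^2$ is Gaussian, with variance tending to $8/3$. For each fixed $\ell$, it follows that

$$
\mathbb P(\text{range of }I\text{ over }j\text{ consecutive steps}\le\ell)\le e^{-c_\ell j}. \tag{D.1}
$$

Fix $0<\eta<\min(x_0,1)$ and set $\mathcal T^\pm=\mathcal T^\circ(x_0\pm\eta,L\pm\eta)$. By (A.1), (D.1) and Gaussian tail bounds, the following hold outside an event whose probability is smaller than any power of $\delta$:

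- $\mathcal T^+<1/\delta$;
- on every subinterval of $[0,1/\delta]$ of length $\delta$, the range of $I$ exceeds $2L+1$, and the range of $\sqrt2B$ is less than $\eta$.

During the fall that defines $\mathcal T^+$, the range of $I$ is at most $L+\eta$. This fall therefore lasts less than $\delta$, and $Y$ falls far enough for absorption. Hence $\mathcal T\le\mathcal T^+$.

Before $\mathcal T^-$, $I$ never falls by more than $L-\eta$. On an interval of length $\delta$, it therefore gains more than $(2L+1)-2L=1$, so $Y$ has a positive increment. On a shorter interval, $Y$ loses less than $L$, and less than $x_0$ if the interval starts at time zero. Splitting any interval into a short initial piece and pieces of length $\delta$ gives $\mathcal T\ge\mathcal T^-$.

With (A.1), these bounds yield

$$
\mathbb E\mathcal T^--o(\delta)\le T_0\le\mathbb E\mathcal T^++o(\delta). \tag{D.2}
$$

Moreover, $\mathcal T^\circ\ge\zeta$, and $v$ is negative on some interval inside every right neighbourhood of $\zeta$. Thus $\mathcal T^\circ\to\zeta$ almost surely. Together with (A.1), this proves the convergence statements in Theorem 2.

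**Reduction to local time.** Let $l_t$ be the occupation density of $v$ at zero, and write $l^*=l_{\mathcal T^\circ}$. The function $g(v)=\mathbb E_v\zeta$ vanishes for $v\le0$. For $v>0$, it satisfies

$$
g'(v)=e^{v^2}\int_v^\infty e^{-w^2}dw\le g'(0^+)=\frac{\sqrt\pi}2 .
$$

Since $v_{\mathcal T^\circ}\le0$, the Itô–Tanaka formula gives

$$
\mathbb E\mathcal T^\circ=\frac{\ln2}4+\frac{\sqrt\pi}2\,\mathbb El^*+\mathbb E\int_0^{\mathcal T^\circ}\mathbf 1_{v_t<0}\,dt . \tag{D.3}
$$

The last term is $O(\delta^2)+o(\mathbb El^*)$. Indeed, the part before the first zero of $v$ is $O(\delta^2)$ by (D.1). Each later negative excursion contributes at most the smaller of its duration and the time needed for $I$ to fall by $\ell$. By the compensation formula, the mean total is at most $\mathbb El^*$ times the integral of this minimum under the excursion measure. That integral tends to zero by dominated convergence, because $v$ is positive recurrent.

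**The stable limit.** Observed at the inverse local time, the increments of $I$ form a symmetric Lévy process. For $k>0$, its exponent is $\Psi(2\epsilon k)$, where $\Psi(p)=-2\,\mathrm{Re}\,f'(0^+)$ and $f(v)=\mathbb E_v\exp(ip\int_0^\zeta v_t\,dt)$. In the variable $w=p^{1/3}v$,

$$
f_{ww}-2p^{-2/3}wf_w+iwf=0,\qquad |f|\le1,\qquad f(0)=1 .
$$

As $p\to\infty$, these functions are locally precompact in $C^1$. Every limit is the bounded Airy solution $\mathrm{Ai}(e^{-i\pi/6}w)/\mathrm{Ai}(0)$. Therefore

$$
\delta\,\Psi(2\epsilon k)\to\gamma|k|^{1/3},\qquad \gamma=\frac{2\pi\,6^{1/3}}{\Gamma(1/3)^2}.
$$

With local time measured in units of $\delta$, the Lévy process thus converges to a symmetric $1/3$-stable process, as is familiar for integrated Brownian motion [17].

The path of $I$ is monotone on each excursion of $v$. For a start at $(x,v)=(\ell,0)$, $l^*$ is therefore the time at which the Lévy process first lies more than $\ell$ below its maximum. For the stable limit, scaling shows that this time is almost surely continuous in the level at $\ell$, so the passage times converge in law. Their tails are uniformly geometric, since a fall of $\ell$ in unit rescaled time has probability bounded below. Hence the means converge too.

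For the exponent $|k|^\alpha$, the mean passage time is

$$
\mathcal R(\ell)=\frac{\Gamma(\alpha/2)\,\Gamma(1+\alpha/2)}{\Gamma(\alpha)\,\Gamma(1+\alpha)}\,\ell^\alpha . \tag{D.4}
$$

This is known [18], and can be checked from two classical formulas [19,20]. Starting at $x$, the mean exit time from $(0,\ell)$ is $[x(\ell-x)]^{\alpha/2}/\Gamma(1+\alpha)$. The probability of exit at the bottom is

$$
\frac{\Gamma(\alpha)}{\Gamma(\alpha/2)^2}\int_{x/\ell}^1[t(1-t)]^{\alpha/2-1}dt .
$$

Their ratio at $x=\ell-\eta'$ is the mean lifetime of a process that is returned to $\ell-\eta'$ whenever it exceeds $\ell$. This process lies between those reflected at $\ell-\eta'$ and at $\ell$. Letting $\eta'\to0$ gives (D.4).

**Conclusion.** If $v_0>0$, the particle is at the reflecting wall at the first zero of $v$, with probability tending to one. If $v_0<0$, it is absorbed before that zero, with probability tending to one. In the remaining cases, the conditional mean of $l^*$ is at most its value from the wall. Hence $\mathbb El^*\sim\delta\,\mathcal R(\ell)/(2\gamma)$ with $\alpha=1/3$.

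The identity $\Gamma(1/6)=2^{-1/3}\sqrt{3/\pi}\,\Gamma(1/3)^2$ gives $\sqrt\pi\,\mathcal R(\ell)/(4\gamma)=\kappa\ell^{1/3}$. Equation (D.3) then becomes

$$
\mathbb E\mathcal T^\circ=\tfrac14\ln2+\kappa\ell^{1/3}\delta+o(\delta).
$$

Inserting this into (D.2) and letting $\eta\to0$ proves (17).
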